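\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}

\begin{document}
\title{Cusps on cosmic superstrings with junctions at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wave reflected from a three string junction is shown to be a
rescaled Lorentz transform of the incident wave, for any amplitude and
any tensions. This solves the motion of a string joining two initially
straight strings, with their recoil included exactly. For an F-string
between two initially static D/FD-strings, a condition for cusps is
derived which is necessary and sufficient for generic smooth data, at
every value of $g_s$. It holds for all but a discrete set of angles
between the D-strings above an explicit threshold, which is close to
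$g_s$ at weak coupling. When it is met, infinitely many cusps form
while the F-string collapses in a finite time. Their mean rate and the
effect of relative motion of the D-strings are also obtained.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Brane inflation is expected to leave behind a network of F-strings,
D-strings and their bound states~\cite{ST,CMP}. Among the best
prospects for detecting it are the gravitational wave bursts from
cusps~\cite{DV}, points at which a string momentarily reaches the
speed of light. On smooth closed loops cusps are common, since they
correspond to the crossings of two curves on the unit
sphere~\cite{KT}. Singularities of closed strings and of strings with
free ends have also been studied
mathematically~\cite{KN,NT,JNO}.

Cosmic superstrings can also end on three string junctions. The
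equations of motion of a junction are known~\cite{CKS1,CKS2,CFKS}, and
have been applied to small waves~\cite{CT,CKS2}, to
kinks~\cite{BBHS2} and to gravitational wave bursts~\cite{BBHS1}. They
are non-linear and the motion is not periodic, which makes it hard to
decide whether cusps occur.

Davis, Nelson, Rajamanoharan and Sakellariadou~\cite{DNRS} addressed
this question at leading order in the string coupling $g_s$, where the
heavy strings do not respond to an F-string stretched between them.
For parallel heavy strings they gave sufficient conditions for cusps,
and argued that these hold in a significant fraction of cases.
Elghozi, Nelson and Sakellariadou~\cite{ENS} tilted the heavy strings
within a common plane, again holding them fixed. They found that the
motion is quasi-periodic, proposed a statistical criterion for cusps,
and tested it numerically on periodic solutions (see also
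Ref.~\cite{SES}). To our knowledge, no criterion has been established
at finite $g_s$.

Here we obtain one for arbitrary tensions. We first study a string
ending on two skew D-branes, with boundary conditions that contain two
extra parameters at each end. Let $z$ be the direction normal to both
branes. For generic data, and generic angles in an explicit range, we
prove that cusps form if and only if $|\dot x_z|\geq|x'_z|$ somewhere
on the initial string, and that there are then infinitely many. We next
show that a junction of finite tension imposes exactly these boundary
conditions. Finally we specialise to F-, D-, FD-string junctions and
discuss some consequences. Throughout, the strings are classical and
move in four-dimensional Minkowski space-time, without radiating or
reconnecting.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{DBI string ending on skew D-branes}\label{sec:branes}

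In conformal and temporal gauge, a Dirac-Born-Infeld (DBI) string obeys
the Nambu-Goto equations~\cite{CFKS}, whose solution is
\be\label{eq:sol}
{\bf x}=\frac12\left[{\bf a}(t-\sigma)+{\bf b}(t+\sigma)\right],
\qquad |{\bf a}'|=|{\bf b}'|=1 .
\ee
At $t=0$ the string occupies $0\leq\sigma\leq L$. We take the initial
values of ${\bf a}'=\dot{\bf x}-{\bf x}'$ and
${\bf b}'=\dot{\bf x}+{\bf x}'$ to be piecewise $C^2$, so kinks are
allowed. The ends which start at $\sigma=0$ and $\sigma=L$ are labelled
$J=0$ and $J=1$. They lie on D1-branes directed along unit vectors
${\bf e}_0$ and ${\bf e}_1$, both perpendicular to the $z$-axis, with
${\bf e}_0\cdot{\bf e}_1=\cos\theta$ and $0\leq\theta\leq\pi$.

We use the standard spinor description of the Lorentz
group~\cite{PR}. A four-vector $V$ is identified with the Hermitian
matrix $V^0+{\bf V}\cdot\vec\tau$, where $\vec\tau$ are the Pauli
matrices. A null vector $(1,{\bf n})$ equals $2\lambda\lambda^\dagger$
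for a unit spinor $\lambda$, the ratio of whose components is
\be
w=\frac{n_x-{\rm i}n_y}{1-n_z}.
\ee
The equator $n_z=0$ is the circle $|w|=1$. A matrix $S$ with
$|\det S|=1$ defines a Lorentz transformation $V\mapsto SVS^\dagger$.
This acts on $w$ by a M\"obius map, which we also call $S$.

In terms of the null curves $A=(t-\sigma,{\bf a})$ and
$B=(t+\sigma,{\bf b})$, the boundary conditions we study are
\be\label{eq:bc}
{\rm d}B=r_1S_1\,{\rm d}A\,S_1^\dagger\quad(J=1),\qquad
{\rm d}A=r_0S_0\,{\rm d}B\,S_0^\dagger\quad(J=0),
\ee
where $0<r_J\leq1$ and
\be\label{eq:SJ}
S_J=\cosh\delta_J\;{\bf e}_J\cdot\vec\tau-\sinh\delta_J ,
\qquad\delta_J\geq0 .
\ee
Thus $S_J$ is a rotation by $\pi$ about ${\bf e}_J$, combined with a
boost of rapidity $2\delta_J$ along the same axis. For $r_J=1$ and
$\delta_J=0$ we recover the static D1-brane of Ref.~\cite{DNRS}.
Reflection matrices and their products are a standard way of treating
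open strings~\cite{Bertolini}, and a boost is known to describe an
electric field on the brane~\cite{Garousi}. The values of $r_J$ and
$\delta_J$ for a junction are derived in Section~\ref{sec:junction}.

We need two properties of $S_J$. Firstly, it reverses the $z$-component
of every four-vector, so it preserves the equator and exchanges the two
hemispheres. Secondly, its fixed points on the sphere are
$\pm{\bf e}_J$, and its derivatives there are $-{\rm e}^{\pm2\delta_J}$.

To solve the motion, we label the light rays on the world-sheet. The
ray carrying ${\bf a}'$ which starts at $\sigma$ has label
$u=L-\sigma$, and the ray carrying ${\bf b}'$ has label $v=\sigma-L$.
A ray keeps its label when reflected at $J=1$, and its label increases
by $2L$ at $J=0$. The world-sheet is then the region
\be\label{eq:strip}
0\leq u-v\leq2L,\qquad u+v\geq0 ,
\ee
and Eq.~(\ref{eq:bc}) determines $A(u)$ and $B(v)$ on it recursively.
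Non-zero future null vectors are mapped to non-zero future null
vectors, so $t-\sigma$ and $t+\sigma$ are strictly increasing functions
of $u$ and $v$, respectively. Hence $\frac12[A(u)+B(v)]$ is a solution
on the whole region. Its parameter length changes with time, but this
does not affect the labels.

For $u\geq0$, let $w(u)$ be the point ${\bf a}'$ on the ray $u$. For
$-L\leq v<0$, define $w(v)$ by requiring that $S_1w(v)$ be the point
${\bf b}'$ on the ray $v$. Then ${\bf b}'$ equals $S_1w(v)$ on every
ray, and
\be\label{eq:M}
w(u+2L)=Mw(u),\qquad M=S_0S_1 .
\ee
The initial data are thus encoded in the curve $w(p)$, $-L\leq p<L$.

The matrix $M$ has unit determinant, and
\be\label{eq:trace}
\cos\Theta\equiv\frac12\,{\rm tr}\,M
=\cosh\delta_0\cosh\delta_1\cos\theta+\sinh\delta_0\sinh\delta_1 .
\ee
Define $0\leq\psi_J<\pi/2$ by $\sin\psi_J=\tanh\delta_J$. The
right-hand side is then
$(\cos\theta+\sin\psi_0\sin\psi_1)/(\cos\psi_0\cos\psi_1)$, which lies
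strictly between $-1$ and $1$ precisely when
\be\label{eq:range}
\psi_0+\psi_1<\theta<\pi-|\psi_0-\psi_1| .
\ee
For $\delta_0=\delta_1=0$ this includes all non-parallel branes. Across
the range~(\ref{eq:range}), $\Theta$ increases strictly from $0$ to
$\pi$. Here $M$ is an elliptic map preserving the disc $|w|<1$, so it
has a fixed point $w_*$ in the disc. In the coordinate
\be
\xi=\frac{w-w_*}{1-\bar w_*w}
\ee
the equator is still the unit circle, and $M$ is the rotation
$\xi\mapsto m\xi$, with $m={\rm e}^{\pm2{\rm i}\Theta}$.

In this range the matrices $M^{\pm k}$ are bounded. Since
${\rm d}A(u+2L)=r_0r_1M\,{\rm d}A(u)M^\dagger$, the duration of the
$k$th round trip of a ray is $(r_0r_1)^kL$, up to factors bounded above
and below independently of $k$. If $r_0r_1<1$, the string therefore
shrinks to a point at a finite time $T$, after infinitely many round
trips.

\subsection*{Cusps}

A cusp is a point of the world-sheet at which ${\bf a}'={\bf b}'$, that
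is $w(u)=S_1w(v)$. We call it ordinary if the two curves cross
transversally. The interior of the strip $0\leq u-v\leq2L$ is tiled by
the triangles
\beq
(u,v)=(q+2kL,\;p+2kL),\nonumber\\
(u,v)=(p+2kL,\;q+2(k-1)L),
\eeq
where $k$ is an integer and $-L\leq p<q<L$. We refer to the two
triangles with a given $k\geq1$ as the $k$th round trip. They cover the
world-sheet, apart from half of the first triangle with $k=0$. Using
Eq.~(\ref{eq:M}), and applying $S_0$ to both sides in the second
triangle, the cusp condition becomes
\be\label{eq:master}
M^kw(q)=S_JM^kw(p),\qquad p<q ,
\ee
with $J=1$ in the first triangle and $J=0$ in the second. In the
range~(\ref{eq:range}), with $S_J$ written in the coordinate $\xi$,
this reads
\be\label{eq:omega}
\omega\,\xi(q)=S_J(\omega\,\xi(p)),\qquad p<q ,
\ee
evaluated at $\omega=m^k$.

Consider the two functions on the initial string
\be
P_\pm(\sigma)=x'_z(0,\sigma)\pm\dot x_z(0,\sigma),
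\ee
in terms of which $a'_z=-P_-$ and $b'_z=P_+$. If both are everywhere
positive, then ${\bf a}'$ starts in the open southern hemisphere and
${\bf b}'$ in the open northern one. Each reflection exchanges the
hemispheres, so this remains true and no cusp ever forms. The same
applies if both are everywhere negative.

Suppose instead that $P_+$ or $P_-$ has a simple zero, away from the
kinks and the ends, and let $\theta$ lie in the range~(\ref{eq:range}).
The curve $\xi(p)$ then crosses the unit circle transversally at some
$p_0$. Writing $f=\ln\xi$, we have
\be\label{eq:cross}
{\rm Re}\,f(p_0)=0,\qquad{\rm Re}\,f'(p_0)\neq0 .
\ee
We shall show that Eq.~(\ref{eq:omega}) has a transversal solution for
a whole arc of values of $\omega$ on the unit circle. The idea is to
rotate the crossing point onto a fixed point of $S_J$.

Choose $J$, and let $\alpha$ and $\beta$ be the fixed points of $S_J$,
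in either order. Both lie on the unit circle, and
\be\label{eq:normal}
\frac{S_J(\xi)-\alpha}{S_J(\xi)-\beta}
=-\rho\,\frac{\xi-\alpha}{\xi-\beta},\qquad\rho={\rm e}^{\pm2\delta_J}.
\ee
Expanding about $\alpha$ gives
\be\label{eq:derivs}
S_J'(\alpha)=-\rho,\qquad
\frac{S_J''(\alpha)}{S_J'(\alpha)}=\frac{2(1+\rho)}{\beta-\alpha}.
\ee
The function $\omega\xi(q)-S_J(\omega\xi(p))$ vanishes at $p=q=p_0$,
$\omega=\omega_0\equiv\alpha/\xi(p_0)$. Its $\omega$-derivative there
is $(1+\rho)\xi(p_0)\neq0$. Its nearby zeros are therefore given by a
$C^2$ function $\omega=\Psi(p,q)$, and $\Psi(p,p)=\alpha/\xi(p)$. The
derivative of $\ln|\Psi|$ along the diagonal is $-{\rm Re}\,f'$, which
is non-zero at $p_0$. Hence the set $|\Psi|=1$ is locally a $C^2$ curve
through $(p_0,p_0)$, parametrised by $s=q-p$.

Suppose that $\arg\Psi$ has a non-zero derivative along this curve at
some small $s>0$. There the gradients of $\ln|\Psi|$ and $\arg\Psi$ are
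independent, so $\Psi$ is a local diffeomorphism.
Equation~(\ref{eq:omega}) then has a transversal solution with $p<q$
for every $\omega$ in an open disc $U$ centred on the unit circle, as
required.

The only alternative is that $\Psi=\omega_0$ along the curve for all
small $s\geq0$, so that
\be\label{eq:degenerate}
\omega_0\,\xi(q(s))=S_J(\omega_0\,\xi(p(s))).
\ee
Differentiating at $s=0$ gives
${\rm d}q/{\rm d}s=-\rho\,{\rm d}p/{\rm d}s$. Since $q-p=s$, neither
derivative vanishes. We may thus regard $q$ as a real function of $p$,
with $q'(p_0)=-\rho$ and
$\xi'(q)\,q'=S_J'(\omega_0\xi(p))\,\xi'(p)$. The logarithmic derivative
of this identity at $p_0$ is, by Eq.~(\ref{eq:derivs}),
\be
-\rho\,\frac{\xi''}{\xi'}+\frac{q''}{q'}
=\frac{2(1+\rho)\alpha}{\beta-\alpha}\,f'+\frac{\xi''}{\xi'} .
\ee
Taking the imaginary part removes $q''/q'$. Using
$\xi''/\xi'=f'+f''/f'$, we obtain
\be\label{eq:obstruction}
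{\rm Im}\,\frac{f''(p_0)}{f'(p_0)}=\gamma\,{\rm Re}\,f'(p_0),
\qquad{\rm i}\gamma\equiv\frac{\alpha+\beta}{\alpha-\beta},
\ee
where $\gamma$ is real because $|\alpha|=|\beta|=1$.

There were four choices at the start: two values of $J$, and two
orderings of the fixed points. Assume that all four lead to
Eq.~(\ref{eq:obstruction}). Exchanging $\alpha$ and $\beta$ reverses
the sign of $\gamma$, so Eq.~(\ref{eq:cross}) forces $\gamma=0$ for
both values of $J$, and ${\rm Im}(f''/f')=0$ at $p_0$. The fixed points
of $S_J$ are then of the form $\pm\alpha_J$. By Eq.~(\ref{eq:normal}),
$S_J$ preserves the straight line through them, which contains $0$ and
$\infty$. The two lines are distinct, because
${\bf e}_0\neq\pm{\bf e}_1$.

Now $M$ fixes $0$, so $S_1(0)=S_0^{-1}(0)$. This point lies on both
lines and outside the unit disc, and must be $\infty$. Substituting
$S_1(0)=\infty$ and $S_0(\infty)=0$ into Eq.~(\ref{eq:normal}), with
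$\beta=-\alpha$, gives $\rho=1$ at both ends. All four choices can
therefore fail only if $\delta_0=\delta_1=0$. In that case $\xi=w$, and
$f$ is the Mercator coordinate on the sphere. The remaining condition
${\rm Im}(f''/f')=0$ says that the curve ${\bf a}'$ or ${\bf b}'$ has
zero geodesic curvature where it crosses the equator. Apart from this
one case, the disc $U$ exists.

It remains to ask whether the powers of $m$ visit $U$. Let us vary
$\theta$ by turning ${\bf e}_0$ about the $z$-direction, keeping the
initial string fixed. Equation~(\ref{eq:omega}) depends smoothly on
$\theta$, and transversal solutions persist. After shrinking $U$, the
same disc therefore serves for all $\theta$ near any given value. Let
$\ell$ be the length of the arc in which it meets the unit circle. If
$m$ has infinite order, or finite order greater than $2\pi/\ell$, then
for some $N$ the points $m,\dots,m^N$ leave no gap as long as $\ell$.
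Any $N$ consecutive powers of $m$ then include one in $U$. Since
$\Theta$ is strictly monotonic, only finitely many $\theta$ give an $m$
of order at most $2\pi/\ell$. Covering a closed interval of angles by
finitely many such neighbourhoods completes the proof of our main
result.

\begin{quote}
{\it (i) If $P_+$ and $P_-$ are both everywhere positive, or both
everywhere negative, the string never has a cusp.

(ii) Let $P_+$ or $P_-$ have a simple zero away from the kinks and the
ends, and let $\delta_0,\delta_1$ not both vanish. For every $\theta$
in the range~(\ref{eq:range}), with at most finitely many exceptions in
each closed subinterval, there is an $N$ such that any $N$ consecutive
round trips contain an ordinary cusp. At each exception $\Theta/\pi$ is
rational. The same holds for $\delta_0=\delta_1=0$, provided that the
geodesic curvature at the crossing is non-zero.}
\end{quote}

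Consider a string which has no kinks, and which either satisfies the
boundary condition at $J=1$ initially or is released from rest. Then
$P_+$ and $P_-$ are continuous and have the same sign at $\sigma=L$.
Either (i) applies or one of them has a zero, and for an open dense set
of such data any zero is of the kind required in (ii). Since
$P_+P_-=x_z'^2-\dot x_z^2$, we conclude that for generic smooth data,
at the angles covered by (ii), cusps form if and only if
\be\label{eq:criterion}
|\dot x_z|\geq|x'_z|\quad\mbox{somewhere on the initial string.}
\ee
For a string released from rest, this says that it doubles back in the
$z$-direction, however slightly.

We can also count the cusps. Let the data be real-analytic on each of
finitely many closed intervals, and let $n_J(\omega)$ be the number of
transversal solutions of Eq.~(\ref{eq:omega}). The solutions
$(p,q,\omega)$ with $|\omega|=1$ form a bounded subanalytic set. For
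such a set the number of isolated points in a fibre is a bounded
subanalytic function of the parameter~\cite{vdDM}, so $n_J$ is a step
function on the circle. For irrational $\Theta/\pi$ the points $m^k$
are equidistributed~\cite{Weyl}. The mean number of ordinary cusps per
round trip therefore exists, and equals
\be\label{eq:rate}
R=\frac1{2\pi}\int_0^{2\pi}
\left[n_0({\rm e}^{{\rm i}\phi})+n_1({\rm e}^{{\rm i}\phi})\right]{\rm d}\phi .
\ee
It is positive in case (ii).

When $\delta_0=\delta_1=0$ we have $S_J(w)=\alpha_J^2/w$, and
Eq.~(\ref{eq:omega}) becomes
$w(p)w(q)=\alpha_J^2{\rm e}^{-2{\rm i}\phi}$. Suppose that the curve
avoids the poles and contains no arc of constant latitude. Changing
variables from $\phi$ to position along the set
${\cal C}=\{p<q:|w(p)w(q)|=1\}$ gives
\be\label{eq:rate0}
R=\frac1\pi\int_{\cal C}\left|{\rm d}\arg[w(p)w(q)]\right| .
\ee
For example, let $f=\ln w$ trace out a circle once, meeting the equator
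at two azimuths a distance $\chi$ apart. The sums $f(p)+f(q)$ cover a
disc of twice the radius exactly once, apart from its centre. The
imaginary axis cuts this disc in a chord of length $2\chi$, so
$R=2\chi/\pi$.

\subsection*{Other angles and moving branes}

For parallel branes, $S_0$, $S_1$ and $M$ commute, so
Eq.~(\ref{eq:master}) reduces to $w(q)=S_Jw(p)$ and every round trip
has the same number of cusps. With $\delta_J=0$ this is the
intersection problem of Ref.~\cite{DNRS}. Crossing the equator is not
enough here: a curve confined near a point of the equator other than
$\pm{\bf e}_J$ misses its image. Parallel branes lack the rotation
which, at a generic angle, carries every crossing close to
${\bf e}_J$.

For non-parallel branes with $\theta$ outside the closure of the
range~(\ref{eq:range}), $M$ has an attracting and a repelling fixed
point. Generically the initial curve stays away from the latter, and
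$M^kw(p)$ then tends uniformly to the former. Neither $S_J$ fixes the
attracting point: if one did then both would, whereas they have no
fixed point in common. The two sides of Eq.~(\ref{eq:master}) thus have
different limits, and cusps occur in only finitely many round trips.

Finally, let the brane $J=1$ move along the $z$-axis with rapidity
$y\neq0$. This conjugates $S_1$ by a boost, and replaces $\cos\theta$
in Eq.~(\ref{eq:trace}) by $\cos(\theta\pm{\rm i}y)$. For non-parallel
branes the trace is no longer real, so $M$ again has an attracting
fixed point and the cusps generically stop.

If the motion is slow, however, they stop late. Assume that case (ii)
holds at $y=0$, with $\Theta/\pi$ irrational and with the initial curve
staying away from both fixed points of $M$. Choose $\xi$ smoothly in
$y$ so that these points remain at $0$ and $\infty$.
Equation~(\ref{eq:omega}) still applies, but now
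$|m|={\rm e}^{\pm\kappa}$, where by Eq.~(\ref{eq:trace})
\be
\kappa=2|y|\cosh\delta_0\cosh\delta_1\,\frac{\sin\theta}{\sin\Theta}
+{\cal O}(y^2).
\ee
For small $y$ a fixed disc $U$ still gives transversal solutions. It
contains a sector $|\ln|\omega||<h$, $\arg\omega\in I$. There is an
$N$, independent of small $y$, such that any $N$ consecutive powers of
$m$ include one with argument in $I$. At least $h/(N\kappa)-2$ round
trips therefore contain a cusp. Conversely, $0$ and $\infty$ have fixed
neighbourhoods which are disjoint from their own images under $S_J$.
The whole curve $m^k\xi(p)$ lies in one of them once $k\kappa$ exceeds
a constant. Hence \emph{the number of round trips containing a cusp
lies between two positive multiples of $1/|y|$ as $y\to0$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three string junctions}\label{sec:junction}

We now derive Eq.~(\ref{eq:bc}) from the dynamics of a junction. Let
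three strings of the form~(\ref{eq:sol}) meet at $\sigma=L_i(t)$, with
$\sigma$ increasing towards the junction, so that the ${\bf a}'_i$ are
incoming and the ${\bf b}'_i$ outgoing. A $(p,q)$-string enters only
through its effective tension $(p^2+q^2/g_s^2)^{1/2}$, in units of the
F-string tension~\cite{CFKS}. We denote the three effective tensions by
$\mu_i$, and set
\be
\mu=\mu_1+\mu_2+\mu_3,\qquad\nu_i=\mu-2\mu_i .
\ee
We assume the strict triangle inequalities $\nu_i>0$.

Let $X(t)$ be the world-line of the junction. Along it, the rates of
change of $A_i$ and $B_i$ are
\be
K_i=(1-\dot L_i)(1,{\bf a}'_i),\qquad
\Lambda_i=(1+\dot L_i)(1,{\bf b}'_i).
\ee
The junction equations of Copeland, Kibble and Steer~\cite{CKS1,CKS2}
are
\be\label{eq:cks1}
K_i+\Lambda_i=2\dot X,\qquad\dot X=\frac1\mu\sum_i\mu_iK_i ,
\ee
together with
\be\label{eq:cks2}
\frac{\mu_1}{\mu}(1-\dot L_1)=
\frac{(1-c_{23})/\nu_1}
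{(1-c_{23})/\nu_1+(1-c_{31})/\nu_2+(1-c_{12})/\nu_3}
\ee
and its cyclic permutations, where $c_{ij}={\bf a}'_i\cdot{\bf a}'_j$.

Suppose that ${\bf a}'_2\neq{\bf a}'_3$. Write
$(1,{\bf a}'_i)=2\lambda_i\lambda_i^\dagger$ and
$\langle ij\rangle=\det(\lambda_i,\lambda_j)$, so that
$1-c_{ij}=2|\langle ij\rangle|^2$. The spinors
\be
\zeta_1=\langle23\rangle\lambda_1,\qquad
\zeta_2=\langle31\rangle\lambda_2,\qquad
\zeta_3=\langle12\rangle\lambda_3
\ee
obey the identity $\zeta_1+\zeta_2+\zeta_3=0$. If $4Z$ denotes the
denominator in Eq.~(\ref{eq:cks2}), that equation becomes
\be\label{eq:K}
\frac{\mu_i}{\mu}K_i=\frac{\zeta_i\zeta_i^\dagger}{\nu_iZ}.
\ee
We substitute this into $\Lambda_1=2\dot X-K_1$, using
$2-\mu/\mu_1=-\nu_1/\mu_1$ and $2\mu_1=\nu_2+\nu_3$. The result is a
perfect square:
\beq
\mu_1Z\Lambda_1&=&(\nu_2+\nu_3)
\left(\frac{\zeta_2\zeta_2^\dagger}{\nu_2}
+\frac{\zeta_3\zeta_3^\dagger}{\nu_3}\right)
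-(\zeta_2+\zeta_3)(\zeta_2+\zeta_3)^\dagger\nonumber\\
&=&({\rm e}^{-\delta}\zeta_2-{\rm e}^{\delta}\zeta_3)
({\rm e}^{-\delta}\zeta_2-{\rm e}^{\delta}\zeta_3)^\dagger ,
\label{eq:square}
\eeq
where ${\rm e}^{2\delta}=\nu_2/\nu_3$. Define a matrix $S$, of
determinant $-1$, by
\be\label{eq:S}
S\lambda_2={\rm e}^{-\delta}\lambda_2,\qquad
S\lambda_3=-{\rm e}^{\delta}\lambda_3 .
\ee
The spinor in Eq.~(\ref{eq:square}) is then $-S\zeta_1$. Comparing with
Eq.~(\ref{eq:K}), we find
\be\label{eq:law}
\Lambda_1=r\,SK_1S^\dagger,\qquad
r=\frac{\mu_2+\mu_3-\mu_1}{\mu_2+\mu_3+\mu_1},\qquad
\tanh\delta=\frac{\mu_3-\mu_2}{\mu_1}.
\ee
\emph{The reflected wave on string 1 is thus $r$ times a Lorentz
transform of the incident wave, and the transformation depends only on
the tensions and on the waves arriving along the other two strings.}

No expansion in the amplitude or the tensions has been made. As a
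check, at a static junction $\dot L_1=0$, so $S$ must raise the
frequency of the ray by $1/r$. By aberration it then reduces small
angles by the factor $r=\nu_1/\mu$, which is the reflection amplitude
found for both polarisations in Ref.~\cite{CKS2}. The reflection of a
planar kink at a junction with $\mu_2=\mu_3$, computed in
Ref.~\cite{BBHS2}, is another special case.

Now let string 1 join two junctions. At each of them, let the other two
strings be semi-infinite and, at $t=0$, at rest along a single straight
line. We call this pair a heavy string, although the tensions are
arbitrary and may differ at the two junctions. Label its legs so that
$\mu_2\leq\mu_3$, and let ${\bf e}_J$ point from the junction along leg
2. Since $\dot L_i\leq1$, the waves arriving along these legs always
come from the initial data, and so ${\bf a}'_2={\bf e}_J$ and
${\bf a}'_3=-{\bf e}_J$ at all times. Equation~(\ref{eq:S}) is then
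Eq.~(\ref{eq:SJ}), and Eq.~(\ref{eq:law}) is Eq.~(\ref{eq:bc}). A heavy
string with an initial velocity along $z$ gives the boosted version.

The heavy strings do not stay straight or at rest. Their recoil is
carried by the outgoing waves $\Lambda_2$ and $\Lambda_3$, given by
cyclic permutations of Eq.~(\ref{eq:square}). These are always well
defined. For instance, the spinor for $\Lambda_2$ is proportional to
$\nu_3\zeta_2+(\nu_1+\nu_3)\zeta_3$, which cannot vanish because
$\lambda_2,\lambda_3$ are independent and $\zeta_2+\zeta_3\neq0$. We
therefore have an exact solution for all five strings, and \emph{every
result of Section~\ref{sec:branes} holds for two junctions of arbitrary
tensions.}

The cusps do not rely on the heavy strings being exactly straight.
Suppose that the waves arriving along them are Lipschitz functions
within $\epsilon$ of $\pm{\bf e}_J$. Then $1-\dot L_1$ is bounded away
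from zero. Taking the argument of ${\bf a}'_1$ as the independent
variable, Eq.~(\ref{eq:cks2}) becomes a Lipschitz system of ordinary
differential equations for the arguments of ${\bf a}'_2$ and
${\bf a}'_3$. Equation~(\ref{eq:law}) holds with a matrix $S$ which
varies continuously and stays within ${\cal O}(\epsilon)$ of $S_J$.
After a fixed number of round trips, ${\bf a}'$ and ${\bf b}'$ are thus
displaced by ${\cal O}(\epsilon)$, as functions of the labels $u$ and
$v$. A small continuous displacement cannot remove a transversal
crossing of two arcs. Any given finite number of the ordinary cusps
therefore survives for small enough $\epsilon$.

\subsection*{Example: An F-string between two F-, D-, FD-string junctions}

Let strings 1, 2 and 3 be an F-, a D- and an FD-string at both
junctions, so that $\mu_1=1$, $\mu_2=1/g_s$ and
$\mu_3=(1+1/g_s^2)^{1/2}$. Then $\theta$ is the angle between the two
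D-string legs. Writing $g_s=\sinh\eta$, Eqs.~(\ref{eq:law}) and
(\ref{eq:trace}) give
\be
r={\rm e}^{-\eta},\qquad\delta=\frac\eta2,\qquad
\cos\frac\Theta2=\cosh\frac\eta2\,\cos\frac\theta2 .
\ee
The range~(\ref{eq:range}) becomes
\be\label{eq:thetac}
\theta_c<\theta<\pi,\qquad
\sin\frac{\theta_c}2=\frac{\sqrt{1+g_s^2}-1}{g_s},
\ee
so $\theta_c=g_s+{\cal O}(g_s^3)$ at weak coupling.

Since $\delta\neq0$, no condition on the curvature is needed. For every
$g_s>0$, and all but a discrete set of angles in the
range~(\ref{eq:thetac}), a single simple zero of $x'_z\pm\dot x_z$
produces infinitely many ordinary cusps on the F-string. The same
formulae with $g_s\to1/g_s$ describe a D-string joining two
F/FD-strings.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Phenomenology}

The restriction on the angle is mild. For independent, isotropically
distributed D-string legs, Eq.~(\ref{eq:thetac}) holds with probability
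\be
\cos^2\frac{\theta_c}2=\frac2{1+\sqrt{1+g_s^2}}
=1-\frac{g_s^2}4+{\cal O}(g_s^4),
\ee
and the exceptional angles have probability zero.

The condition on the string can be related to its mean properties. Let
$\Delta$ be the initial separation of the heavy strings along $z$, and
let angle brackets denote an average over $\sigma$ at $t=0$, so that
$|\langle x'_z\rangle|=\Delta/L$. In case (i) the functions $P_\pm$
have one sign and $|P_\pm|\leq1$, whence
$\langle P_+^2+P_-^2\rangle\leq|\langle P_++P_-\rangle|=2\Delta/L$. At
the angles covered by (ii), a generic smooth string must therefore have
cusps if
\be\label{eq:moment}
\langle x_z'^2+\dot x_z^2\rangle>\frac\Delta L .
\ee
This threshold is sharp. It is approached by cusp-free strings on which
$P_\pm$ are close to $1$ over a fraction $\Delta/L$ of the length, and
small and positive elsewhere. If ${\bf a}'$ and ${\bf b}'$ have
isotropic second moments, the left-hand side is $1/3$ and the condition
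is $L>3\Delta$.

Equation~(\ref{eq:moment}) is a rigorous counterpart of the statistical
criterion of Ref.~\cite{ENS}, which compares a mean square of
${\bf a}'$ with the squared ratio of the end-to-end distance to $L$.
The tilted heavy strings considered there lie in one plane, so
$\Delta=0$. At a generic tilt, a generic smooth string then develops
cusps however small its waves are.

The recoil of the heavy strings sets the time available. For $\delta=0$
and equal $r$ at the two ends, each reflection multiplies time
components by $r$. Summing the geometric series for $A^0$ and $B^0$
gives $T=\frac12L(1+r)/(1-r)$. For the F-string at weak coupling and
fixed $0<\theta<\pi$, we have $w_*={\cal O}(g_s)$, so all successive
products of the reflections lie within ${\cal O}(g_s)$ of rotations.
The same sum then gives
\be
T=\frac L{g_s}\left[1+{\cal O}(g_s)\right].
\ee
The constant parameter length found at leading order in
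Ref.~\cite{DNRS} is thus a good approximation only for $t\ll L/g_s$.

Each round trip reduces the length scale by ${\rm e}^{-2\eta}$ on
average. When Eq.~(\ref{eq:rate}) applies, the number of ordinary cusps
formed while it falls from $L$ to $L_{\rm min}$ is asymptotic to
\be
\frac{R}{2\,{\rm arcsinh}\,g_s}\,\ln\frac L{L_{\rm min}}
\ee
for large $L/L_{\rm min}$. Burst amplitudes scale as the two-thirds
power of the length scale~\cite{DV}, and keep their usual form for
cusps away from a junction~\cite{BBHS1}. We therefore expect such a
string to emit a sequence of ever weaker and more closely spaced
bursts, beamed in varying directions. In practice, radiation,
reconnection or the string thickness will end the sequence.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

Reflection at a three string junction is a Lorentz transformation
followed by a constant rescaling. For a string joining two initially
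straight strings, this reduces the dynamics to the iteration of one
M\"obius map, for any tensions. If the heavy strings start at rest, at
a generic angle in the range~(\ref{eq:range}), a generic smooth string
has either no cusps or infinitely many, and the local
condition~(\ref{eq:criterion}) decides which. If they have a small
relative rapidity $y$, cusps occur in a number of round trips of order
$1/|y|$. The leading-order sufficient conditions of Ref.~\cite{DNRS}
are thereby extended to a necessary and sufficient one at finite
coupling.

We have not classified the exceptional angles, nor data for which
$P_\pm$ have only degenerate zeros or change sign only at kinks. For
heavy strings carrying waves, we have shown only that any finite number
of the cusps survives when those waves are small enough. The reflection
law~(\ref{eq:law}) remains exact for large waves, with a time-dependent
matrix, and offers a starting point for treating a full network.

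\end{document}
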